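\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsbsy}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\m}{{\boldsymbol m}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Ba}{\big(B_{\infty,1}^1\big)_+(\T^2)}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Functions of noncommuting contractions]{Lipschitz type estimates for functions of noncommuting contractions via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov and Peller proved that for $f$ in the analytic Besov class $\Ba$, the map $(T,R)\mapsto f(T,R)$ on pairs of not necessarily commuting contractions is Lipschitz in the Schatten--von Neumann norm $\bS_p$ if $1\le p\le2$, and that this fails if $p>2$. We give short proofs of both assertions. The estimate follows from a telescoping sum and Parseval's identity in $\bS_2$, together with the inequalities of von Neumann and H\"older. The counterexample consists of a Rudin--Shapiro polynomial and two cyclic shifts. The same computations show that for $p>2$ the least $s$ for which such an estimate holds on $\big(B^s_{\infty,1}\big)_+(\T^2)$ is $3/2-1/p$.
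\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{\bf Introduction}
\label{In}

In this note we give a short proof of the main theorem of Aleksandrov and Peller's paper \cite{AP2}. That theorem says that if $1\le p\le2$ and $f\in\Ba$, then
\begin{equation}
\label{main}
\|f(T_1,R_1)-f(T_0,R_0)\|_{\bS_p}\le\const\|f\|_{B^1_{\infty,1}}
\max\big\{\|T_1-T_0\|_{\bS_p},\|R_1-R_0\|_{\bS_p}\big\}
\end{equation}
for all Hilbert space contractions $T_0$, $T_1$, $R_0$, $R_1$ with $T_1-T_0$ and $R_1-R_0$ in $\bS_p$. No commutativity is assumed. We also give a short proof of the complementary result of \cite{AP2}, that \eqref{main} is false for $2<p\le\infty$, even for unitary operators.

Lipschitz type estimates for functions of class $B^1_{\infty,1}$ of a single operator go back to Peller \cite{Pe1}. Aleksandrov, Nazarov and Peller \cite{ANP} obtained the analogs of \eqref{main} for noncommuting pairs of self-adjoint and of unitary operators. They used triple operator integrals and introduced Haagerup-like tensor products for this purpose.

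The proof for contractions in \cite{AP2} works with finite sums and has three parts. First, the operator difference is expanded in a double sum over roots of unity (Theorem 4.4 there). Next, the resulting matrix of divided differences is estimated by means of a Hankel operator (Lemma 4.6 and Theorem 4.7). Finally, one applies an $\bS_p$ inequality for sums of Haagerup-like type (Theorem 3.3), which rests on duality, unitary dilations and the row and column inequalities of \cite{AP1}. We know of no simpler proof in the literature. The recent commutator estimates in \cite{Pe3} and \cite{AP4} also rely on Haagerup-like tensor products.

Our proof needs none of these three parts, and it gives the same constant for polynomials. The closest earlier argument is Peller's treatment of {\it commuting} contractions \cite{Pe2}, and two of our ingredients appear there. One is the telescoping identity \cite[Theorem 4.1]{Pe2}. The other is the idea of bounding the backward shifts of a scalar function in mean square by multiplying the function by a Cauchy kernel and applying Parseval's identity \cite[Lemma 4.3]{Pe2}. In \cite{Pe2} the scalar bound is then transferred to operators by And\^o's theorem, which requires commutativity, and by the row and column inequalities.

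The new point is that no transfer is needed. We split off a Hilbert--Schmidt factor from $T_1-T_0$, which is possible because $p\le2$, and apply Parseval's identity directly to operators, in the Hilbert space $\bS_2$. After that the telescoping sum can be estimated term by term.

Definitions are collected in \S\,\ref{Bes}, and inequality \eqref{main} is proved in \S\,\ref{Lip}. In \S\,\ref{counter} we give the counterexample for $p>2$. There we also find the exact Besov exponent for such $p$, which answers part of a question raised in \cite[\S\,8]{AP2}. A remaining question is stated in \S\,\ref{open}. We do not discuss the integral representations of differences and derivatives in \cite[\S\S\,5--6]{AP2}.

Throughout, $\m$ is Lebesgue measure on the unit circle $\T$ with $\m(\T)=1$, $\|f\|_\infty$ is the supremum norm on the torus, and $\bS_\infty$ is the space of bounded operators with the operator norm. Statements in \cite{AP2} and \cite{Pe2} are numbered as in the arXiv versions.

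\section{\bf Besov classes and functions of contractions}
\label{Bes}

This section fixes the definitions and lists the classical facts that we use.

\medskip

{\bf 2.1. Besov classes.} Fix a nonnegative $C^\infty$ function $w$ on $\R$, supported in $[1/2,2]$, with $w(t)+w(t/2)=1$ on $[1,2]$. Define trigonometric polynomials on $\T^2$ by
$$
W_0(z)\df1+\sum_{j\in\Z^2}w(|j|)z^j,\qquad
W_n(z)\df\sum_{j\in\Z^2}w(2^{-n}|j|)z^j,\quad n\ge1,
$$
so that $\sum_n\widehat W_n(j)=1$ for all $j$, and put $f_n\df f*W_n$. For $s>0$, the class $\big(B^s_{\infty,1}\big)_+(\T^2)$ consists of the continuous functions $f$ whose Fourier coefficients vanish outside $\Z_+^2$ and for which
$$
\|f\|_{B^s_{\infty,1}}\df\sum_{n\ge0}2^{ns}\|f_n\|_\infty<\infty.
$$
For such $f$ we have $f=\sum_nf_n$, and $f_n$ is an analytic polynomial of degree less than $2^{n+1}$ in each variable.

If $f$ is an analytic polynomial of degree at most $m$ in each variable, $m\ge1$, then $f_n=0$ for $2^n\ge4m$. The kernels $W_n$ are bounded in $L^1$ by the Poisson summation formula, and so
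\begin{equation}
\label{polbes}
\|f\|_{B^s_{\infty,1}}\le C_s\,m^s\|f\|_\infty.
\end{equation}

\medskip

{\bf 2.2. Three classical facts.} The first is {\it von Neumann's inequality} \cite{vN}: $\|\varphi(R)\|\le\|\varphi\|_\infty$ for every contraction $R$ and every analytic polynomial $\varphi$ of one variable.

The second is {\it H\"older's inequality} (see \cite[Ch.~2]{S}): $\|AB\|_{\bS_p}\le\|A\|_{\bS_r}\|B\|_{\bS_q}$ for $p,q,r\in[1,\infty]$ with $1/p=1/r+1/q$.

The third is {\it Parseval's identity} for a trigonometric polynomial $G$ with coefficients in the Hilbert space $\bS_2$:
$$
\int_\T\|G(\z)\|_{\bS_2}^2\,d\m(\z)=\sum_{j\in\Z}\|\widehat G(j)\|_{\bS_2}^2.
$$

\medskip

{\bf 2.3. Functions of two contractions.} For an analytic polynomial $f(\z,\tau)=\sum_l\z^la_l(\tau)$ and contractions $T$ and $R$, put
$$
f(T,R)\df\sum_{l,k}\widehat f(l,k)T^lR^k=\sum_lT^la_l(R).
$$
Each term of the last sum has norm at most $\|a_l\|_\infty\le\|f\|_\infty$. Hence for $f\in\Ba$ we have $\|f_n(T,R)\|\le2^{n+1}\|f_n\|_\infty$, and the series
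\begin{equation}
\label{def}
f(T,R)\df\sum_{n\ge0}f_n(T,R)
\end{equation}
converges in the operator norm. This is the functional calculus of \cite[Subsection 3.3]{AP2}.

\section{\bf Lipschitz type estimates for $\boldsymbol{1\le p\le2}$}
\label{Lip}

We first treat polynomials and perturb only the first operator.

\begin{thm}
\label{pol}
Let $1\le p\le2$, and let $f$ be an analytic polynomial whose degree in each of its two variables is at most $m$. If $T_0$, $T_1$, $R$ are contractions and $T_1-T_0\in\bS_p$, then
$$
\|f(T_1,R)-f(T_0,R)\|_{\bS_p}\le m\|f\|_\infty\|T_1-T_0\|_{\bS_p}.
$$
\end{thm}

\Pf Write $f(\z,\tau)=\sum_l\z^la_l(\tau)$, and put $A_l\df a_l(R)$ and $X\df T_1-T_0$. Thus $A_l=0$ for $l>m$. Multiplying the identity $T_1^l-T_0^l=\sum_{j=1}^lT_1^{j-1}XT_0^{l-j}$ on the right by $A_l$ and summing over $l$, we get
\begin{equation}
\label{tele}
f(T_1,R)-f(T_0,R)=\sum_{j=1}^mT_1^{j-1}XB_j,\qquad B_j\df\sum_{k=0}^{m-1}T_0^kA_{j+k}.
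\end{equation}

The operator $B_j$ is the $j$th Fourier coefficient of the product $K(\z)F(\z)$, where
$$
K(\z)\df\sum_{k=0}^{m-1}\z^{-k}T_0^k,\qquad F(\z)\df\sum_{l=0}^m\z^lA_l,\qquad\z\in\T.
$$
Since $F(\z)$ is the polynomial $f(\z,\cdot)$ evaluated at $R$, von Neumann's inequality gives $\|F(\z)\|\le\|f\|_\infty$. For any $Z\in\bS_2$, we apply Parseval's identity to $ZKF$ and then to $ZK$:
\begin{equation}
\label{key}
\begin{aligned}
\sum_{j=1}^m\|ZB_j\|_{\bS_2}^2
&\le\int_\T\|ZKF\|_{\bS_2}^2\,d\m
\le\|f\|_\infty^2\int_\T\|ZK\|_{\bS_2}^2\,d\m\\
&=\|f\|_\infty^2\sum_{k=0}^{m-1}\|ZT_0^k\|_{\bS_2}^2
\le m\|f\|_\infty^2\|Z\|_{\bS_2}^2.
\end{aligned}
\end{equation}

Now let $1/r=1/p-1/2$ and factor $X=YZ$ with $\|Y\|_{\bS_r}\|Z\|_{\bS_2}=\|X\|_{\bS_p}$. For $p=2$ take $Y=I$ and $Z=X$. For $p<2$ take $Y=J|X|^{1-p/2}$ and $Z=|X|^{p/2}$, where $X=J|X|$ is the polar decomposition. By \eqref{tele}, H\"older's inequality, the Cauchy--Schwarz inequality and \eqref{key},
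\begin{align*}
\|f(T_1,R)-f(T_0,R)\|_{\bS_p}
&\le\|Y\|_{\bS_r}\sum_{j=1}^m\|ZB_j\|_{\bS_2}\\
&\le\|Y\|_{\bS_r}\cdot\sqrt m\cdot\sqrt m\,\|f\|_\infty\|Z\|_{\bS_2}
=m\|f\|_\infty\|X\|_{\bS_p}.\quad\bl
\end{align*}

We can now prove \eqref{main}, which is Theorem 4.9 of \cite{AP2}.

\begin{thm}
\label{besov}
Let $1\le p\le2$ and $f\in\Ba$. If $T_0$, $T_1$, $R_0$, $R_1$ are contractions with $T_1-T_0\in\bS_p$ and $R_1-R_0\in\bS_p$, then $f(T_1,R_1)-f(T_0,R_0)\in\bS_p$ and
$$
\|f(T_1,R_1)-f(T_0,R_0)\|_{\bS_p}\le2\|f\|_{B^1_{\infty,1}}
\big(\|T_1-T_0\|_{\bS_p}+\|R_1-R_0\|_{\bS_p}\big).
$$
\end{thm}

\Pf Taking adjoints interchanges the two variables. Namely, $g_n(\z,\tau)\df\overline{f_n(\bar\tau,\bar\z)}$ is an analytic polynomial with $\|g_n\|_\infty=\|f_n\|_\infty$ and $f_n(T,R)=g_n(R^*,T^*)^*$. Therefore
$$
f_n(T_1,R_1)-f_n(T_0,R_0)=\big(f_n(T_1,R_1)-f_n(T_0,R_1)\big)
+\big(g_n(R_1^*,T_0^*)-g_n(R_0^*,T_0^*)\big)^*.
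$$
By Theorem \ref{pol} with $m=2^{n+1}$, the $\bS_p$ norm of this operator is at most
$$
2^{n+1}\|f_n\|_\infty\big(\|T_1-T_0\|_{\bS_p}+\|R_1-R_0\|_{\bS_p}\big).
$$
Hence the sum over $n$ converges absolutely in $\bS_p$ and obeys the stated bound. By \eqref{def}, it equals $f(T_1,R_1)-f(T_0,R_0)$. $\bl$

\medskip

{\bf Remark.} Suppose that instead of being a contraction, each of the four operators satisfies $\|\varphi(T)\|\le c\|\varphi\|_\infty$ for all analytic polynomials $\varphi$. The same proofs work, with an extra factor $c^3$ coming from $\|T_1^{j-1}\|$, $\|T_0^k\|$ and $\|F(\z)\|$. Such operators need not be similar to contractions \cite{Pi}.

\section{\bf The case $\boldsymbol{p>2}$}
\label{counter}

The next lemma takes the place of Lemmas 7.1 and 7.2 of \cite{AP2}. The growth rate $m^{3/2-1/p}$ and the idea of perturbing a unitary operator by a scalar rotation come from there. In \cite{AP2} the polynomial is obtained by interpolating a Fourier matrix at roots of unity. We use instead a homogeneous polynomial with coefficients $\pm1$ and small supremum norm. Such polynomials are familiar from counterexamples to von Neumann's inequality in several variables, see \cite{V}.

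\begin{lem}
\label{RS}
Let $m=2^k$, $k\ge1$. There are an analytic polynomial $f$ of degree at most $m$ in each variable and unitary operators $U_1$, $U_2$, $V$ on $\C^m$ such that for all $p\in(0,\infty]$,
$$
\|f(U_1,V)-f(U_2,V)\|_{\bS_p}>\tfrac19\,m^{3/2-1/p}\|f\|_\infty\|U_1-U_2\|_{\bS_p}.
$$
\end{lem}

\Pf The Rudin--Shapiro polynomials \cite{R} are given by
$$
P_0=Q_0=1,\qquad P_{n+1}=P_n+z^{2^n}Q_n,\qquad Q_{n+1}=P_n-z^{2^n}Q_n.
$$
By induction, $|P_k|^2+|Q_k|^2=2m$ on $\T$, and $P_k=\sum_{j=0}^{m-1}\e_jz^j$ with $\e_j=\pm1$ and $\e_0=1$. Put
$$
f(\z,\tau)\df\z^mP_k(\tau/\z)=\sum_{j=0}^{m-1}\e_j\z^{m-j}\tau^j,
\qquad\text{so that}\quad\|f\|_\infty\le\sqrt{2m}.
$$
On the standard basis $e_0,\dots,e_{m-1}$ of $\C^m$, with indices taken modulo $m$, let $Ve_j\df e_{j+1}$ and $De_j\df\e_je_j$. Put $U_1\df DVD$ and $U_2\df\lambda U_1$, where $\lambda=e^{2\pi{\rm i}/m}$. Then $U_1^{m-j}V^je_0=DV^{m-j}De_j=\e_je_0$, and so
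$$
f(U_1,V)e_0=me_0,\qquad f(U_2,V)e_0=\sum_{j=0}^{m-1}\lambda^{m-j}e_0=0.
$$
Thus the left-hand side of the required inequality is at least $m$. The right-hand side is less than $m$, because $\|U_1-U_2\|_{\bS_p}=|1-\lambda|m^{1/p}\le2\pi m^{1/p-1}$ and $2\pi\sqrt2<9$. $\bl$

\medskip

For $s=1$ the following statement is Theorem 7.3 of \cite{AP2}. Further consequences of that theorem can be found in \cite{AP3}.

\begin{thm}
\label{neg}
Let $2<p\le\infty$ and $0<s<3/2-1/p$. For every $M>0$ one can find an analytic polynomial $f$ and unitary operators $U_1$, $U_2$, $V$ with
$$
\|f(U_1,V)-f(U_2,V)\|_{\bS_p}>M\|f\|_{B^s_{\infty,1}}\|U_1-U_2\|_{\bS_p}.
$$
\end{thm}

\Pf Combine Lemma \ref{RS} with \eqref{polbes}, choosing $m$ so that $m^{3/2-1/p-s}\ge9C_sM$. $\bl$

\medskip

Both results of \cite{AP2} are now proved. Inequality \eqref{key} also shows that the range of $s$ in Theorem \ref{neg} is exact. For this we use one more classical fact, the Riesz--Thorin theorem for Schatten--von Neumann classes (see \cite[Ch.~2]{S}): a linear map of norm at most $M_2$ on $\bS_2$ and at most $M_\infty$ on $\bS_\infty$ has norm at most $M_2^{2/p}M_\infty^{1-2/p}$ on $\bS_p$, $2<p<\infty$.

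\begin{thm}
\label{sharp}
Let $2<p\le\infty$, $s=3/2-1/p$ and $f\in\big(B^s_{\infty,1}\big)_+(\T^2)$. If $T_0$, $T_1$, $R_0$, $R_1$ are contractions with $T_1-T_0\in\bS_p$ and $R_1-R_0\in\bS_p$, then
$$
\|f(T_1,R_1)-f(T_0,R_0)\|_{\bS_p}\le2^s\|f\|_{B^s_{\infty,1}}
\big(\|T_1-T_0\|_{\bS_p}+\|R_1-R_0\|_{\bS_p}\big).
$$
\end{thm}

\Pf First let $f$ be an analytic polynomial of degree at most $m$ in each variable, and let $R$ be a contraction. With $B_j$ as in \eqref{tele}, consider the linear map
$$
\Lambda(Z)\df\sum_{j=1}^mT_1^{j-1}ZB_j,\qquad Z\in\bS_\infty.
$$
By \eqref{key} and the Cauchy--Schwarz inequality, its norm on $\bS_2$ is at most $m\|f\|_\infty$. If $Z$ is the orthogonal projection onto the span of a unit vector $x$, then $\|ZB_j\|_{\bS_2}=\|B_j^*x\|$, so \eqref{key} gives $\|B_j\|\le\sqrt m\,\|f\|_\infty$. Hence the norm of $\Lambda$ on $\bS_\infty$ is at most $m^{3/2}\|f\|_\infty$. By interpolation and \eqref{tele},
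$$
\|f(T_1,R)-f(T_0,R)\|_{\bS_p}=\|\Lambda(T_1-T_0)\|_{\bS_p}\le m^s\|f\|_\infty\|T_1-T_0\|_{\bS_p}.
$$
For general $f$, repeat the proof of Theorem \ref{besov} with this inequality in place of Theorem \ref{pol}. The factor $2^{n+1}$ there becomes $2^{(n+1)s}$. $\bl$

\section{\bf An open problem}
\label{open}

{\bf The last Besov index.} For $2<p<\infty$, Theorems \ref{neg} and \ref{sharp} identify the critical smoothness $s=3/2-1/p$. We do not know whether Theorem \ref{sharp} remains true, with another constant, if the $\ell^1$ norm of the sequence $\{2^{ns}\|f_n\|_\infty\}_{n\ge0}$ is replaced by its $\ell^q$ norm for some $q>1$.

\end{document}
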